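# Nobody picks three times: a short, computer-free proof of the classification of fair Borda drafts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anholcer, Bartkowiak, Bosek and Grytczuk determined the numbers of goods for which some fixed picking order is EFX for every Borda profile of $n$ agents. For $n=3,4,5$ their proof relies on an exhaustive computer search. We give a short, self-contained proof of the whole classification that uses no computer. For $n\ge5$ it shows directly that nobody can pick three times. We also shorten the proofs of their exact defect formula and of their linear length bound, improve that bound, and prove their conjecture on orders of lengths $2n-1$ and $2n$.

## 1. Results

A *draft* of $m$ goods among $n$ agents is a word $W$ of length $m$ over the agents. At turn $t$, the agent named by the $t$-th letter takes her favourite remaining good. Each agent ranks the goods strictly, values them at $m,m-1,\dots,1$, and values bundles additively.

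Let $G$ be a graph on the agents. The word $W$ is *universal* for $G$ if, for every profile of rankings, no agent prefers a neighbour's bundle with any one good removed to her own bundle. This is EFX [2] along the edges of $G$. Let $\sigma(G)$ be the set of lengths of universal words. Our main purpose is a simpler proof of the following theorem.

**Theorem 1** ([1, Theorem 6.7]).
$$
\sigma(K_n)=\begin{cases}
\mathbb Z_{\ge0}, & n\le2,\\
\{0,\dots,11\}, & n=3,\\
\{0,\dots,5\}\cup\{7,8,9\}, & n=4,\\
\{0,\dots,n+1\}\cup\{2n-1,2n\}, & n\ge5.
\end{cases}
$$

We also prove the two other principal results of [1], for which we need some notation. Name each good by the turn at which it is taken. Let $X_i$ be the set of turns of agent $i$, and put
$$
b_i=|X_i|,\qquad d_i=\max X_i,\qquad c(t)=m+1-t,\qquad F_i=c(X_i),\qquad e_i=c(d_i).
$$
Fix agents $i\ne j$ with $X_j\neq\varnothing$ and an integer $h\ge0$. Goods and agents not belonging to the pair are called *outside*. Let $D$ consist of the last $\min\{h,b_j\}$ turns of $j$. Let $\delta^h_{ij}$ be the maximum, over all profiles, of $i$'s value for $X_j$ without its $|D|$ least valuable goods, minus her value for $X_i$.

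Put $\varepsilon=-1$ on $X_i$, $\varepsilon=1$ on $X_j\setminus D$, and $\varepsilon=0$ elsewhere. Define
$$
H_{ij}(t)=\sum_{s\le t}\varepsilon(s),\qquad U_{ij}(g)=\max_{t\ge g}H_{ij}(t),\qquad \lambda_{ij}(g)=U_{ij}(g)-H_{ij}(g).
$$

**Theorem 2** ([1, Theorem 2.7]). $\displaystyle \delta^h_{ij}=F_j-c(D)-F_i+\sum_{g\text{ outside}}\lambda_{ij}(g)$.

**Theorem 3.** *If $G$ has an isolated vertex or a component $K_2$, then some infinite word has all its prefixes universal. Otherwise every universal word has $m<13n+91\,\alpha(G)$, where $\alpha(G)$ is the independence number.*

### Previous proofs and what is new

The only earlier proofs that I know of are those in [1].

* **Theorem 1.** The proof in [1] first excludes ranges of lengths up to $3n$. It then combines a bound on the spread of bundle sizes with a bound on the $n-2$ smallest bundles. Sixteen pairs $(n,m)$ remain, with $n\in\{3,4,5\}$ and $m$ up to $21$, and these are excluded by computer. We argue instead by the size of the largest bundle. One three-step argument covers all $n\ge4$ (Section 3), and a direct argument covers $n=3$ for all $m\ge12$ at once (Section 4). The spread lemma, the intermediate length bounds and the search are not needed.
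* **Theorem 2.** A single count of inversions replaces the six-step proof.
* **Theorem 3.** The bound in [1], which was not optimised, is $17n+153\,\alpha(G)$ and rests on three further lemmas. We apply one inequality to one edge.
* **Conjecture 4.4 of [1]** follows as a by-product (Corollary 7).

Several ingredients come from [1]: admissible rankings and the sorting step, the walk $H$, the two tests of Section 2, the choice of a pair at the end of the word, the constructions, and the use of first and second picks in Steps 2 and 3 below. So does the comparison of three bundle values in Section 5. Everything we use is proved here.

## 2. The formula and two tests

A bijection $v:[m]\to[m]$ can be the valuation of agent $i$ if and only if
$$
v(p)>v(t)\quad\text{whenever } p\in X_i \text{ and } t>p .
$$
Necessity is clear. For sufficiency, give all other agents the valuation $c$. Call such a $v$ *admissible*. It satisfies $v(p)\ge c(p)$ on $X_i$, so $v(X_i)\ge F_i$.

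**Proof of Theorem 2.** Put $\Phi(v)=\sum_t\varepsilon(t)v(t)$. The quantity maximised in $\delta^h_{ij}$ is at least $\Phi(v)$, with equality if $v$ decreases on $X_j$. If two goods of $j$ are ranked against turn order, exchanging their values preserves admissibility and does not change that quantity. Hence $\delta^h_{ij}$ is the maximum of $\Phi$ over admissible $v$.

Say that $t$ *overtakes* $s$ if $t>s$ and $v(t)>v(s)$. Compared with $c$, each such inversion moves one unit of value from $s$ to $t$. Therefore
$$
\Phi(v)-\Phi(c)=\sum_s\ \sum_{t\text{ overtakes }s}\bigl(\varepsilon(t)-\varepsilon(s)\bigr),\qquad \Phi(c)=F_j-c(D)-F_i .
$$
For $s\in X_i$ the inner sum is empty. For $s\in X_j$ it has no positive term. For an outside good $s$, let $t^*$ be the last good that overtakes $s$, or $t^*=s$ if there is none. By admissibility, every good of $i$ in $(s,t^*]$ overtakes $s$. So the inner sum is at most $H_{ij}(t^*)-H_{ij}(s)\le\lambda_{ij}(s)$.

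To attain all these bounds, keep the goods of the pair in turn order. For each outside good $g$, choose $t_g\ge g$ with $H_{ij}(t_g)=U_{ij}(g)$, and rank $g$ below exactly those goods of the pair that are taken by turn $t_g$. No good of the pair is overtaken, so this ranking is admissible. The inner sum at $g$ equals $\lambda_{ij}(g)$. ∎

From now on $h=1$, and we write $\delta_{ij}$. Universality means that $\delta_{ij}\le0$ for all adjacent $i,j$ with $X_j\ne\varnothing$. Since $\Phi(c)=\sum_tH_{ij}(t)$, the formula also reads
$$
\delta_{ij}=\sum_{t\in X_i\cup X_j}H_{ij}(t)+\sum_{g\text{ outside}}U_{ij}(g).\tag{1}
$$
In the next two lemmas, $W$ is universal and $i,j$ are adjacent.

**Lemma 4 (budget).** *Let $X_i,X_j\ne\varnothing$. Give each outside good $g$ the charge $\lambda_{ij}(g)+\lambda_{ji}(g)\ge0$. The charges sum to at most $e_i+e_j$. Moreover:*

*(a) If the pair has a turn $t$ with $g<t<\min\{d_i,d_j\}$, then $g$ has charge at least $1$.*

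*(b) If $i$ picks $N\ge1$ times after $\max\{g,d_j\}$, then $g$ has charge at least $N-2$, and at least $N-1$ if $g>d_j$.*

**Proof.** The bound on the sum is the inequality $\delta_{ij}+\delta_{ji}\le0$. In (a), one of the two walks rises at the pair's first turn after $g$. In (b), $H_{ji}$ rises by $N-1$ after $\max\{g,d_j\}$. If $g<d_j$, use also that $H_{ij}+H_{ji}$ equals $0$ at $g$ and $-1$ at $d_j$. ∎

A *pattern* is a word in $i$ and $j$. Give its letters the scores $m,m-1,\dots$ from left to right. Its *value* is the total score of the $j$'s minus that of the $i$'s. Let $R_i^\mu$ be the $c$-value of the goods of $i$ other than her first $\mu$.

**Lemma 5 (promotion).** *Take the first $\mu$ goods of $i$ and the first $\tau<b_j$ goods of $j$, and suppose that they precede all other goods of $i$. Then the pattern spelled by their owners, in turn order, has value at most $R_i^\mu$. So does every pattern obtained from it by moving $j$'s to the right.*

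**Proof.** Rank the chosen goods on top and the others below, each group in turn order. This ranking is admissible for $i$, and her other goods keep their $c$-values. The chosen goods of $j$ form a proper subset of $X_j$, so they are worth no more to $i$ than $X_i$. Moving $j$'s to the right only lowers the value. ∎

The patterns $j$, $ijj$ and $iijjj$ give the following three tests. A pick that never happens counts as infinitely late.

* **(P1)** If $b_j\ge2$ and $j$ starts before $i$, then $F_i\ge m$.
* **(P2)** If $b_j\ge3$, $b_i\ge1$ and $j$'s second pick precedes $i$'s second pick, then $R_i^1\ge m-3$. Equality requires that $i$ starts before $j$.
* **(P3)** If $b_j\ge4$, $b_i\ge2$ and $j$'s third pick precedes $i$'s third pick, then $R_i^2\ge m-8$.

For $K_n$ with $n\ge3$ they give, in turn,
$$
\max b_i\ge2\Rightarrow\min b_i\ge1,\qquad
\max b_i\ge3\Rightarrow\min b_i\ge2,\qquad
(\max b_i\ge4,\ m\ge9)\Rightarrow\min b_i\ge3. \tag{2}
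$$

## 3. The constructions, and four or more agents

### The listed lengths occur

The case $n=1$ is trivial. For $n=2$, take any prefix of $(1221)^\infty$. The lead of agent 1 runs through $1,0,-1,0,\dots$, and $F_1-F_2$ is the sum of these leads. So $|F_1-F_2|\le1$, and the prefix is universal by Theorem 2.

For any $n$, the prefixes of $12\cdots n\,n$ are universal, because every agent $i<n$ prefers her good to each good of agent $n$.

An agent with $F_i\ge m$ is EFX towards every bundle of at most two goods. Hence $1\cdots n\,n\cdots1$ and $n\,1\cdots(n-1)(n-1)\cdots1$ are universal.

In the word $123412344$ for $K_4$, every $F_i\ge9$. Agents $1,2,3$ each pick before turn $4$ and again before turn $8$, so each prefers her bundle to any two goods of agent 4.

For $K_3$, the remaining lengths have the following witnesses, evaluated by Theorem 2.

| $m$ | word | $\delta_{12},\delta_{13},\delta_{21},\delta_{23},\delta_{31},\delta_{32}$ |
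|---|---|---|
| 7 | 1231233 | $-5,-2,-2,-2,-1,-1$ |
| 8 | 11223333 | $-9,0,-3,0,-2,-2$ |
| 9 | 123231312 | $0,0,-1,-3,-2,0$ |
| 10 | 1233212311 | $-1,-1,-1,-3,0,-2$ |
| 11 | 12311223333 | $-10,0,-1,0,0,0$ |

### The last pair

Let $W$ be universal for $K_n$, where $n\ge3$, and suppose that every bundle has at least three goods. Let $W$ end with the maximal run $a^r$. We choose a partner $y$ for $a$.

If $r\ge3$, let $y$ be the owner of turn $m-r$.

If $r\le2$, let $T$ be the last turn before the final run that is not its owner's last turn. After $T$, agent $a$ picks exactly $r$ times and every other agent at most once. Let $y$ be the owner of $T$, unless that owner is $a$, in which case let $y$ be the owner of turn $m-r$. Thus $T$ is a turn of the pair $\{a,y\}$, and $T<d_y$. Let $q$ be the number of outside goods before $T$. Let $\beta\le n-2$ be the number of turns strictly between $d_y$ and the final run.

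**Lemma 6.** *If $r=1$, then $q\le3+\beta\le n+1$. If $r=2$, then $q\le4$. If $r\ge3$, then $n=3$ and $r\le4$, and for $r=4$ there are exactly three outside goods.*

**Proof.** For $r\le2$, Lemma 4 gives $q+(r-1)\beta\le e_a+e_y=r+\beta+2$. For $r\ge3$, there are at least $3(n-2)$ outside goods, each has charge at least $r-2$, and $e_a+e_y=r+2$. ∎

### No other length occurs for $n\ge4$

Let $W$ be universal for $K_n$ with $n\ge4$. The two paragraphs marked $(n=4)$ are not needed for $n\ge5$.

**Step 1: nobody picks four times.** Suppose somebody does. By (2), all bundles have at least two goods. So $m\ge10$, and by (2) again all have at least three. Thus $m\ge3n+1$, and $r\le2$ by Lemma 6. Every outside agent picks at least twice before $T$.

We claim that some outside agent $k$ picks exactly twice before $T$, hence exactly once after $T$, and has $e_k<m-8$.

* If $r=1$, then $q\le n+1<3(n-2)$. So some $k$ picks only twice before $T$, and $e_k\le m-T\le n<m-8$.
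* If $r=2$, then $q\le4$. So $n=4$, and both outside agents pick only twice before $T$. Since $m-T\le5$, one of them has $e_k\le4<m-8$.

By (P3) with $i=k$, an agent with four or more goods makes her third pick after $T$. So she picks twice after $T$. This forces her to be $a$, with $r=2$ and hence $n=4$.

$(n=4)$ Now $b_a=4$ and $b_y=3$, and both agents pick exactly twice by turn $T$. Let $i$ be the owner of $T$ and $j$ the other member of the pair. At the pair's first four turns, $H_{ij}$ is at least $-1,0,1,0$. Since $H_{ij}(T-1)=1$, the four outside goods before $T$ contribute at least $4$ to (1). The turns after $T$ contribute $-3$ if $i=a$ and $-1$ if $i=y$. So $\delta_{ij}>0$, a contradiction.

**Step 2: nobody picks three times, unless $(n,m)=(4,9)$.** Suppose somebody does. By (2) and Step 1, all bundles have two or three goods, and $2n+1\le m\le3n$. Let $x$ be the last agent to make her second pick. She makes it at turn $2n$ or later.

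If an agent other than $x$ has three goods, then (P2) gives
$$
m-3\le R_x^1\le c(2n)+c(2n+1)=2m+1-4n .
$$
So $4n-4\le m\le3n$. This forces $n=4$ and $m=12$, with the second pick of $x$ at turn $8$.

$(n=4)$ In that case the last four turns have distinct owners, and we name them so that $W$ ends in $4321$. By (P2), an agent $i$ who is not the first to make a second pick makes it by turn $4+i$. In case of equality, she starts before everyone whose second pick is earlier. Applying this to turns $8,7,6$ in succession gives $W=4321\,1234\,4321$. Let agent 1 rank good 3 first and the others in turn order. She values her bundle at $9+8+1=18$, and the first two goods of agent 2 at $12+7=19$, a contradiction.

Hence $x$ alone has three goods, $m=2n+1$, and $x$ takes the last two turns. Either she starts first or (P1) applies, so $F_x\ge m$. Thus she starts by turn $4$.

If $n\ge5$, some agent $i$ starts after turn $4$. The turns of $x$ and $i$ then read $xiixx$, and $H_{ix}$ takes the values $1,0,-1,0,0$ at them. Every outside good has $U_{ix}\ge0$, and those among the first four turns have $U_{ix}=1$. So $\delta_{ix}>0$ by (1), a contradiction. Hence $(n,m)=(4,9)$.

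**Step 3: if nobody picks three times and $m\ge n+2$, then $m\in\{2n-1,2n\}$.** By (2), no bundle is empty, so exactly $p=m-n\ge2$ agents have two goods. By (P1), every agent with one good picks before all of them. So these $p$ agents share the last $2p$ turns, and their values $F$ have average $2p+1$. The first of them to pick has $F\ge2p+1$, so another has $F\le2p+1$. For that agent, (P1) gives $m\le2p+1$, that is, $m\ge2n-1$.

This proves Theorem 1 for $n\ne3$. ∎

**Corollary 7** (Conjecture 4.4 of [1]). *Let $n\ge3$. Up to relabelling, the only universal word of length $2n-1$ for $K_n$ is $n\,1\cdots(n-1)(n-1)\cdots1$. Up to relabelling, the universal words of length $2n$ are exactly those whose second half is $n\cdots1$ and whose first half is a permutation with each agent $i$ in position at most $i+1$.*

**Proof.** By (2), nobody picks three times. Step 3 is valid also for $n=3$. If $m=2n-1$, then by (P1) all $p$ values $F$ in that step are at least their average $2p+1=m$. So they are all equal, which determines the word.

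If $m=2n$, then (P1) shows that the sufficient condition "$F_i\ge2n$ for all $i$" is also necessary. It forbids two turns of one agent in the second half. If we name the agents so that $e_i=i$, it says that $i$ starts by turn $i+1$. ∎

## 4. Three agents

Suppose that $W$ is universal for $K_3$ and $m\ge12$. By (2), all bundles have at least three goods. Take $a,y,r$ as in Lemma 6. Let $k$ be the third agent, with goods $g_1<g_2<\cdots$.

First suppose $r=4$, so that $b_k=3$. The pattern $iiijjjjj$ has value $2m-22>0$, so Lemma 5 with $i=k$ gives $b_a\le5$. Hence $b_y\ge4$, and $a$ has at most one turn before the final run. Lemma 5 with $i=a$ and the first three goods of $y$ gives $2m-6\le10$, which is false. So $r\le3$.

### The formula for the last pair

Deleting $k$ from $W$ leaves a word $u\,y\,a^r$. Define the *core* to be $u$ if $r\le2$ and $ua$ if $r=3$. Its length $L$ is $b_a+b_y-2$ if $r=1$, and $b_a+b_y-3$ otherwise. Let $S_\nu$ be the lead of $a$ over $y$ after $\nu$ letters of the core, and put
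$$
s=S_L,\qquad A=S_1+\dots+S_L .
$$

For a good $g$ of $k$ preceded by exactly $\nu$ letters of $u$, let $[\operatorname{lo}(g),\operatorname{hi}(g)]$ be the range of $S_\nu,\dots,S_L$. These intervals are nested and shrink with time. Call $g$ *live* if its *width* $\operatorname{hi}(g)-\operatorname{lo}(g)$ is positive. For $r\le2$ the live goods are the $q$ goods of $k$ before $T$. For $r=3$ all goods of $k$ are live, and we put $q=b_k$. In both cases $q\ge b_k-1$.

Along $u$ we have $H_{ya}=S$ and $H_{ay}=-S$. The table gives the remaining values and defines three constants.

| $r$ | $H_{ya}$ on $ya^r$ | $H_{ay}$ on $ya^r$ | $\rho$ | $\theta_{ya}$ | $\theta_{ay}$ |
|---|---|---|---|---|---|
| 1 | $s-1,\ s-1$ | $-s,\ -s-1$ | 2 | $2+\beta$ | 1 |
| 2 | $s-1,\ s,\ s$ | $-s,\ -s-1,\ -s-2$ | 3 | 1 | 3 |
| 3 | $s-2,\ s-1,\ s,\ s$ | $1-s,\ -s,\ -s-1,\ -s-2$ | 3 | 3 | 2 |

On $X_k$ we get $U_{ay}=-\operatorname{lo}$ and $U_{ya}=\operatorname{hi}$, except that for $r=1$ the $\beta\le1$ goods after $d_y$ have $U_{ya}=\operatorname{hi}-1$. So (1) becomes
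$$
\delta_{ya}=A+\rho s+\sum_{g\in X_k}\operatorname{hi}(g)-\theta_{ya},\qquad
\delta_{ay}=-A-\rho s-\sum_{g\in X_k}\operatorname{lo}(g)-\theta_{ay}.
$$
Both are at most $0$. Adding them gives
$$
\text{total width}\ \le\ \theta_{ya}+\theta_{ay}\ \le\ \begin{cases}4,&r\le2,\\ 5,&r=3.\end{cases}\tag{3}
$$

### Both $a$ and $y$ pick twice before $g_2$

If $b_k=3$, then some $z\in\{a,y\}$ has at least five goods. The pattern $iijjijj$ has value $m-11>0$, so Lemma 5 with $(i,j)=(k,z)$ shows:
$$
\text{if } b_k=3,\text{ then } g_3 \text{ precedes the second pick of } z.\tag{4}
$$
That second pick is a letter of $u$, so $g_3$ is live. Hence $q\ge3$ whatever $b_k$ is, and by (3) the good $g_3$ has width exactly $1$.

If $\operatorname{lo}(g_3)\ge0$, put $(i,j)=(y,a)$. Otherwise put $(i,j)=(a,y)$, replace $S$ by $-S$, and redefine $s,A,\operatorname{lo},\operatorname{hi}$ accordingly. In both cases $S$ is now the lead of $j$ over $i$, and $\operatorname{lo}(g_3)\ge0$. So $s\ge0$, every live good has $\operatorname{hi}\ge1$, and a good that is not live has $\operatorname{hi}=s$. The condition $\delta_{ij}\le0$ reads
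$$
A+\rho s+\sum_{g\in X_k}\operatorname{hi}(g)\le\theta_{ij}\le3.\tag{5}
$$

**Claim.** *If $\operatorname{lo}(g)\ge0$, then both $i$ and $j$ pick at least twice before $g$.*

**Proof.** The lead at $g$ is nonnegative, so it suffices to prove this for $i$. If $i$ picks at most once before $g$, then $S_\nu$ can be negative only for $\nu=1$. Since $S_\nu$ is odd for odd $\nu$, we get $A\ge\lceil L/2\rceil-2$. Now $L\ge3$, $q\ge3$ and $L+q\ge m-4\ge8$. So $A+q\ge4$, contradicting (5). ∎

The Claim for $g_3$, together with (4), shows that $b_k\ge4$. Then (3) forces $g_2$ to have width $1$, and hence the same interval as $g_3$. By the Claim, both $a$ and $y$ pick twice before $g_2$. We finish by looking at $g_1$.

### Case 1: $\operatorname{lo}(g_1)<0$

Then $g_1$ has width at least $2$. This forces $b_k=4$ and equality throughout (3). In particular $\delta_{ij}=0$, with $q=3$ if $r\le2$ and $q=4$ if $r=3$. The interval of $g_1$ is $[-1,1]$, and that of every other live good is $[0,1]$. Therefore $s\in\{0,1\}$ and
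$$
A+\rho s+q+(4-q)s=\theta_{ij}.\tag{6}
$$

Neither $a$ nor $y$ has four letters in the core. To see this, apply Lemma 5 with $k$ as the envious agent, recalling that both others pick twice before $g_2$.

* If $r\le2$, then $g_4>T$, so $e_k\le4$. If an agent $z$ had four core letters, the pattern $kzzkkzz$ would give $m-7\le4$.
* If $r=3$, four core letters of $a$ would mean $b_a\ge6$ and $m\ge13$. But the pattern $kaakkkaaa$ would give $m-12\le0$. Also, $y$ has no more core letters than $a$, because the core ends with a step of $a$ between the levels $0$ and $1$.

Since $b_a+b_y\ge8$, either $L=6$, or $L=5$ and $r\ge2$.

If $L=5$, then $s=1$, $\rho=3$ and $A\ge-3$, the minimum being attained by $iijjj$. So the left side of (6) is at least $4$, a contradiction.

If $L=6$, then $s=0$, and $A$ is odd because it has exactly three odd terms. By (6), $\theta_{ij}-q$ is odd. But for $r\le2$ we have $q=3$ and $\theta_{ij}\in\{1,3\}$. For $r=3$ the last step, which belongs to $a$, goes down, so $i=a$, $\theta_{ij}=2$ and $q=4$. In both cases $\theta_{ij}-q$ is even, a contradiction.

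### Case 2: $\operatorname{lo}(g_1)\ge0$

By the Claim, both $a$ and $y$ pick twice before $k$ starts. We show that the pair $\{a,k\}$ exceeds its budget. Note first that $r=1$ implies $e_k\le3$. Otherwise all goods of $k$ precede $T$, so $\beta=0$ and $q\ge4$, contrary to Lemma 6.

The first two goods of $y$ have $U_{ka}\ge2$. Suppose that $H_{ak}$ is never positive. Then $H_{ka}\ge0$ before $d_k$, and $H_{ka}\ge-1$ from $d_k$ on. So formula (1) for $\delta_{ka}$ has no term below $-1$. It has at most three negative terms if $r=1$. If $r\ge2$, only the term at $d_k$ can be negative, since $a$'s next pick raises the walk. Thus $\delta_{ka}\ge4-3>0$, which is impossible.

Hence $H_{ak}$ is positive at some time after $k$ starts. So the first two goods of $y$ each have charge $U_{ka}+U_{ak}\ge3$.

Let $a$ and $y$ pick $N$ and $N'$ times after $d_k$. The budget is $1+e_k=N+N'+2$. It is at least $6$, so $r\ge2$. By Lemma 4(b), each of the $N'$ late goods of $y$ has charge at least $1$. So $6+N'\le N+N'+2$, and $N\ge4>r$.

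The first turn of $a$ after $d_k$ therefore lies in $u$. The next turn belongs to $y$, since a factor $aa$ there would give $g_3$ width at least $2$. By Lemma 4(b), this good of $y$ has charge at least $N-2$. The charges now total at least
$$
6+(N-2)+(N'-1)>N+N'+2 .
$$
This contradiction completes the proof of Theorem 1. ∎

## 5. Arbitrary graphs

**Proof of Theorem 3.** If $G$ has an isolated vertex, give it every turn. If it has a component $K_2$, use $(1221)^\infty$ on that component.

Otherwise every component has at least three vertices. Put $M=n+7\alpha(G)\ge10$, and suppose that $W$ is universal with $m\ge13M$.

Call a turn *critical* if its owner picks at least eight more times, or if both she and one of her neighbours pick later. In a suffix with no critical turn, every agent picks at most eight times, and the agents who pick more than once form an independent set. Such a suffix has length at most $M$. So there is a critical turn $T\ge m-M$. Let $z$ be its owner.

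Let $y$ be a neighbour of $z$ who picks after $T$ if there is one, and any neighbour otherwise. By (P1), $X_y\ne\varnothing$. Let $q$ be the number of goods before $T$ that are outside the pair $\{y,z\}$. If $y$ picks after $T$, then Lemma 4(a) gives $q\le2M$. If not, $z$ picks at least nine times from $T$ on, and Lemma 4(b) gives $7q\le m+M$. In both cases $q\le2m/13$.

The total $c$-value $V$ of the outside goods is at most $qm+M(M+1)/2$. Some outside agent $x$ is adjacent to $y$ or $z$, and $F_x\le V$. By Theorem 2, the values $F$ of neighbours differ by at most $m$. Hence
$$
\frac{m(m+1)}2=F_y+F_z+V\le3V+3m .
$$
Multiplying by $2/m$ gives
$$
m+1\le\frac{12m}{13}+\frac{3(M+1)}{13}+6 .
$$
So $m\le3M+68<13M$, a contradiction. ∎
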